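\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\conv}{\operatorname{conv}}
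\newcommand{\Rcr}{R\Gamma_{\mathrm{crys}}}
\newcommand{\Rrig}{R\Gamma_{\mathrm{rig}}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}

\begin{document}

\title[The Ax--Katz Theorem for Finite Reductive Groups]
{\bf The Ax--Katz Theorem for Finite Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over the finite field $\Fq$. In this paper, the theorems of Chevalley--Warning, Ax--Katz and Adolphson--Sperber are carried over from affine space to $G$. Lower bounds are proved for the $q$-adic valuation of the number of common zeros in $G(\Fq)$ of arbitrary regular functions, and of the exponential sum attached to an arbitrary regular function. They hold in every characteristic, with no smoothness or nondegeneracy hypothesis. For semisimple $G$, the number of variables is replaced by the least factor by which the weight polytope must be dilated in order to contain the sum of the positive roots. When the polytope contains the roots, the resulting exponents are shown to be the best possible ones that do not depend on the field.
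\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\Fq$ be the field with $q=p^r$ elements, and let $Z\subseteq\mathbb A^n$ be the common zero locus of polynomials over $\Fq$ of degrees $d_1,\dots,d_s$. The Chevalley--Warning theorem says that $p$ divides $|Z(\Fq)|$ when $\sum d_i<n$. Ax \cite{Ax} and Katz \cite{Ka} sharpened this to the optimal estimate
\begin{equation}\label{eq:AK}
\ord_q|Z(\Fq)|\ \geq\ \left\lceil\frac{n-\sum d_i}{\max d_i}\right\rceil .
\end{equation}
Adolphson and Sperber \cite{AS} then bounded the valuation of an exponential sum on affine space or on a torus in terms of a Newton polytope. Cohomological forms of (\ref{eq:AK}) are given in \cite{EK,WZ}.

The same questions can be asked with a connected reductive group $G$ over $\Fq$ in place of $\mathbb A^n$. Given regular functions $f,f_1,\dots,f_s$ on $G$ and a nontrivial additive character $\psi$ of $\Fq$, what power of $q$ divides
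\[
N(f_1,\dots,f_s)=|\{g\in G(\Fq)\ :\ f_1(g)=\dots=f_s(g)=0\}|
\qquad\text{and}\qquad
S(f)=\sum_{g\in G(\Fq)}\psi(f(g))\,?
\]
Sums of Gauss type, in which $f$ is linear and $G$ is classical, have been evaluated explicitly (cf.\ \cite{LH} and the papers of Kim cited there). For nondegenerate $f$, Fu and Li \cite{FL} and Fu, Li and Liu \cite{FLL} have extended the estimates for the complex absolute value of $S(f)$ from tori to reductive groups. Fakhruddin \cite{Fa} has proved an asymptotic version of (\ref{eq:AK}) for a class of projective homogeneous spaces. For the group itself, the only general $p$-adic estimates known to us come from the commutative theory. One can adjoin the equations of $G$ in a matrix space to the given system, or one can sum separately over the cosets of a maximal unipotent subgroup. Both methods usually fall well short of the truth (cf.\ Section \ref{SS:comparison}).

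\subsection{} We answer the question in terms of the root system $\Phi$. Suppose for the moment that $G$ is semisimple. Let $V$ be a representation of $G$ with finite kernel, let $\Delta$ be the convex hull of its weights, and let $2\rho$ be the sum of the positive roots. Set
\[
\kappa(\Delta)=\min\{t\geq 0\ :\ 2\rho\in t\Delta\}.
\]
This number plays the part of $n$. Let $f_i$ be a polynomial of degree at most $d_i$ in the matrix entries of $V$, and put $d=\max d_i$. We prove that $q$ divides $N(f_1,\dots,f_s)$ whenever $\sum d_i<\kappa(\Delta)$. If $d\Delta$ contains the roots, and $f$ has degree at most $d$, then
\begin{equation}\label{eq:main}
\ord_qN(f_1,\dots,f_s)\ \geq\ \left\lceil\frac{\kappa(\Delta)-\sum d_i}{d}\right\rceil
\qquad\text{and}\qquad
\ord_qS(f)\ \geq\ \frac{\kappa(\Delta)}{d}
\end{equation}
(cf.\ Corollary \ref{C:polytope}). There is no restriction on $p$, on the form of $G$, or on the singularities of the equations. For instance, the number of elements of $E_8(\Fq)$ satisfying $s\leq 46$ linear equations in the entries of the adjoint representation is always divisible by $q^{46-s}$. For the natural representation of $Sp_{2\ell}$ one has $\kappa(\Delta)=\ell(\ell+1)$, whereas (\ref{eq:AK}) only gives the first inequality of (\ref{eq:main}) with $2\ell$ in place of $\kappa(\Delta)$.

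Both bounds in (\ref{eq:main}) are attained for the split group, for all powers of infinitely many primes (cf.\ Theorem \ref{T:sharp}). For a simple group the condition $\Phi\subseteq d\Delta$ excludes only finitely many polytopes, and for an adjoint group of type $A$, $D$ or $E$ it excludes none. The main results, Theorems \ref{T:zeros} and \ref{T:sums}, give explicit bounds for all reductive groups and all polytopes. For the excluded polytopes we do not determine the best exponent.

The proof proceeds by way of a compactification of $G$. In Section 2 we prove a logarithmic form of Petrov's vanishing theorem for Frobenius split varieties \cite{Pe}. Section 3 attaches a smooth toroidal compactification $X$, with boundary $D$, to the given functions. The central step is taken in Section 4, where we show that the sheaves $\Omega^{\dim G-c}_X(\log D)\otimes L$ have no cohomology at all when $c$ and $L$ are small relative to $2\rho$ (cf.\ Theorem \ref{T:vanishing}). Section 2 disposes of the degrees above $c$, and an estimate on torus weights disposes of the remaining ones. Vanishing theorems for such sheaves in a range of degrees were obtained in characteristic zero by Brion \cite{Br}.

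In Section 5 we pass from coherent vanishing to slopes of Frobenius. The divisibility theorems are deduced in Section 6. Section 7 treats sharpness and ends with a comparison with the earlier bounds.

\subsection{Notation}\label{SS:notation} The conventions below are in force for the whole paper.
\begin{enumerate}
\item[(1)] $k$: an algebraic closure of $\Fq$, where $q=p^r$.

\item[(2)] $\ord_q$: the valuation on $\overline{\mathbb Q}_p$ with $\ord_q(q)=1$. The character $\psi$ takes values in $\overline{\mathbb Q}_p$.

\item[(3)] $G$: a connected reductive group over $\Fq$ which is not a torus; $n=\dim G$.

\item[(4)] $T$, $B=TU$, $B^-=TU^-$: a maximal torus and opposite Borel subgroups of $G_k$; $\ell=\dim T$.

\item[(5)] $X(T)$, $W$: the character lattice and the Weyl group; $w_0$: the longest element of $W$.

\item[(6)] $\Phi$, $\Phi^+$, $\Phi^\vee$: the roots, the roots of $U$, and the coroots; $2\rho=\sum_{\al\in\Phi^+}\al$.

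\item[(7)] $\la\leq\la'$: the difference $\la'-\la$ is a sum of positive roots.

\item[(8)] Weights of a function: for $f\in k[G]$ write
\begin{equation}\label{eq:expansion}
f(xty)=\sum_{\la\in X(T)}f_\la(x,y)\,\la(t)\qquad(x,y\in G,\ t\in T).
\end{equation}
The \emph{weights} of $f$ are the $\la$ with $f_\la\neq0$. They form a finite $W$-stable set, which is the same for all two-sided translates of $f$.

\item[(9)] $\Delta(f)$: the convex hull of the weights of $f$. One has $\Delta(ff')\subseteq\Delta(f)+\Delta(f')$, and the weights of a matrix entry of a representation $V$ are weights of $V$.

\item[(10)] $\deg_\chi f=\max\{\langle\la,\chi\rangle:\la\in\Delta(f)\}$, for $\chi\in\mathbb R\Phi^\vee$. Averaging over $W$ shows that $\deg_\chi f\geq0$ if $f\ne0$. We set $\deg_\chi0=-\infty$.

\item[(11)] $a_1(\chi)\geq a_2(\chi)\geq\cdots$: the numbers $|\langle\al,\chi\rangle|$ for $\al\in\Phi^+$, listed with multiplicity and followed by zeros.

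\item[(12)] $\tau_c(\chi)=\sum_{j>c}a_j(\chi)$, for $c\geq0$. This is continuous and $W$-invariant in $\chi$, and nonincreasing and convex in $c$.

\item[(13)] $\opH^\bullet_c$: rigid cohomology with compact supports. The \emph{slopes} of a variety over $\Fq$ are the values of $\ord_q$ on the eigenvalues of the $q$-power Frobenius on $\opH^\bullet_c$. They do not change when $\Fq$ is replaced by a finite extension.
\end{enumerate}

\section{Frobenius Split Varieties}

\subsection{} In this section $X$ is a smooth projective variety of dimension $n$ over $k$, and $D$ is a simple normal crossings divisor on $X$. Write $\Fr$ for the absolute Frobenius morphism. Recall that $X$ is \emph{Frobenius split} if $\cO_X\to\Fr_*\cO_X$ has an $\cO_X$-linear retraction. Set $\cK=\Fr_*\Omega^\bullet_X(\log D)$. The Cartier isomorphism \cite[\S9]{EV} gives $\cH^j(\cK)\cong\Omega^j_X(\log D)$.

For $D=0$ the next result is due to Petrov \cite[Thm.\ 1.1]{Pe}. As in that paper, we first decompose $\Fr^*\cK$, which for $D=0$ had been done by Bhatt and by Vologodsky. Since we need the logarithmic case, we include a direct argument.

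\begin{proposition}\label{P:decomposition}
If $X$ is Frobenius split, then $\cK\cong\bigoplus_j\Omega^j_X(\log D)[-j]$ in the derived category of $\cO_X$-modules.
\end{proposition}

\begin{proof}
Cover $X$ by open sets $X'$ with \'etale coordinates $x_1,\dots,x_n$ such that the components of $D\cap X'$ are defined by some of the $x_i$ and the other $x_i$ are units. Let $\widetilde X\to X\times X$ be the logarithmic product, obtained by blowing up $D'\times D'$ for each component $D'$ of $D$ and removing the strict transforms of $D'\times X$ and $X\times D'$. Over $X'\times X'$ it is given by adjoining units $u_i$ with $\mathrm{pr}_2^*x_i=u_i\,\mathrm{pr}_1^*x_i$, and it is \'etale over $X'\times\mathbb G_m^n$. The diagonal lifts to $\widetilde X$ by $u_i=1$. Let $\mathcal J$ be the ideal of this lift, and let $\mathcal P$ be the quotient of $\cO_{\widetilde X}$ by the $p$th powers of the sections of $\mathcal J$. Regard $\mathcal P$ as an $\cO_X$-algebra through $\mathrm{pr}_1$. Locally,
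\[
\mathcal P=\cO_X[u_1,\dots,u_n]/(u_1^p-1,\dots,u_n^p-1).
\]

Put $\cQ=\Omega^\bullet_{\mathcal P/\cO_X}$. Pull-back along $\mathrm{pr}_2$ is a map of complexes $\Omega_X^\bullet(\log D)\to\cQ$ taking $dx_i/x_i$ to $du_i/u_i$. Since $\mathrm{pr}_1^*$ and $\mathrm{pr}_2^*$ agree in $\mathcal P$ on $p$th powers, it induces an $\cO_X$-linear map $\Fr^*\cK\to\cQ$. The cohomology sheaves of the two sides are the exterior algebras over $\cO_X$ on the $dx_i/x_i$ and on the $du_i/u_i$ respectively. Hence this map is a quasi-isomorphism.

Define subcomplexes of $\cQ$ by $\Fil^m\cQ^i=\mathcal J^{\max(m-i,0)}\cQ^i$. Locally this filtration comes from the grading in which $u_i-1$ and $du_i$ have degree one. The sheaf $\cH^i(\cQ)$ has a basis consisting of products of $i$ of the forms $(u_a-1)^{p-1}du_a$, so it lies in degree $pi$. Therefore $\cH^i(\Fil^{pj}\cQ)$ is zero for $i<j$, and it equals $\cH^j(\cQ)$ for $i=j$. The truncation of $\Fil^{pj}\cQ$ in degrees $\leq j$ thus provides a morphism $\Fr^*\cH^j(\cK)[-j]\to\Fr^*\cK$ which is the identity on $\cH^j$. By adjunction and the splitting we obtain
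\[
\cH^j(\cK)[-j]\longrightarrow\Fr_*\Fr^*\cK=\cK\otimes\Fr_*\cO_X\longrightarrow\cK,
\]
which is again the identity on $\cH^j$. Now sum over $j$.
\end{proof}

\subsection{} The argument of Deligne, Illusie and Raynaud \cite{DI}, in the form used by Hara \cite{Ha}, turns the decomposition into a vanishing theorem.

\begin{proposition}\label{P:nakano}
Assume that $X$ is Frobenius split and that some effective ample divisor has support contained in $D$. If $L$ is a nef line bundle, then $\opH^i(X,\Omega^j_X(\log D)\otimes L)=0$ for $i+j>n$.
\end{proposition}

\begin{proof}
Fix $m>n$. For a line bundle $M$ set $h(M)=\sum_{i+j=m}\dim\opH^i(X,\Omega^j_X(\log D)\otimes M)$. By Proposition \ref{P:decomposition}, $h(M)=\dim\mathbb H^m(X,\cK\otimes M)$.

Let $A$ be a divisor with $0\leq A\leq(p-1)D$. The inclusion of $\cK$ in $\Fr_*(\Omega^\bullet_X(\log D)(A))$ is a quasi-isomorphism. Indeed, in local coordinates both complexes decompose according to the exponents of monomials modulo $p$. Only the summand with all exponents divisible by $p$ has cohomology, and this summand is the same in both. Consequently $h(M)\leq h(M^p(A))$. By iterating along the $p$-adic digits of the coefficients, we find that $h(L)\leq h(L^{p^e}(A))$ whenever $0\leq A\leq(p^e-1)D$.

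By Fujita's vanishing theorem \cite{Fu}, a large multiple $A$ of the given ample divisor satisfies $\opH^i(X,\Omega^j_X(\log D)(A)\otimes M)=0$ for all $i>0$, all $j$ and all nef $M$. As $m>n$, this gives $h(L^{p^e}(A))=0$ for every $e$. Taking $e$ large, we conclude that $h(L)=0$.
\end{proof}

\section{Compactifications of $G$}

\subsection{}\label{SS:toroidal} In Sections 3 and 4 we work over $k$, assume that $G$ is semisimple, and fix nonzero functions $f_1,\dots,f_s\in k[G]$. Choose a $W$-stable fan in $\mathbb R\Phi^\vee$ which is projective, is regular for the cocharacter lattice of $T$, and refines both the fan of Weyl chambers and the normal fans of the polytopes $\Delta(f_i)$. Below, $\si$ runs over its maximal cones in the dominant chamber, and $\eta$ runs over the primitive generators of their rays.

Let $X$ be the corresponding toroidal embedding of $G$, and let $D=X\setminus G$. Two-sided translation extends to $X$. We use the following properties, for which we refer to \cite[\S\S6.1--6.2]{BK}.
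\begin{itemize}
\item[(X1)] $X$ is smooth, projective and Frobenius split. The divisor $D$ has simple normal crossings, and its components $D_\eta$ are indexed by the $\eta$.
\item[(X2)] Let $T_\si\cong\mathbb A^\ell$ be the toric variety whose coordinate ring is spanned by the characters that are $\leq0$ on $\si$. Multiplication $U^-\times T\times U\to G$ extends to an isomorphism of $U^-\times T_\si\times U$ onto an open set $X_\si\subseteq X$. For $\eta\in\si$, the function $u^-tu\mapsto\la(t)$ has a pole of order $\langle\la,\eta\rangle$ along $D_\eta$.
\item[(X3)] Let $z_\si=(1,0,1)\in X_\si$. Every closed $G\times G$-orbit contains some $z_\si$, and the fixed points of $T\times T$ are the $W\times W$-translates of the $z_\si$.
\end{itemize}

\subsection{Line bundles} Set $L_i=\cO_X\bigl(\sum_\eta(\deg_\eta f_i)D_\eta\bigr)$. By the choice of the fan, there is a weight $\la_{i,\si}$ of $f_i$ such that $\deg_\chi f_i=\langle\la_{i,\si},\chi\rangle$ for all $\chi\in\si$. By (X2), the function $u^-tu\mapsto\la_{i,\si}(t)$ generates $L_i$ on $X_\si$.

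\begin{lemma}\label{L:bundles} With this notation, the following hold.
\begin{itemize}
\item[(a)] A nonzero $f\in k[G]$ has a pole of order exactly $\deg_\eta f$ along $D_\eta$.
\item[(b)] Some effective ample divisor has support contained in $D$.
\item[(c)] The line bundle $L_i$ is generated by the translates of its global section $f_i$. In particular $L_i$ is nef, and $f_i$ does not vanish identically on any nonempty closed $G\times G$-stable subset of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All translates of $f$ have the same order along $D_\eta$. By (\ref{eq:expansion}),
\begin{equation}\label{eq:chart}
f(x\,u^-tu\,y)=\sum_\la f_\la(xu^-,uy)\,\la(t).
\end{equation}
This function of $u^-tu$ has a pole of order at most $\deg_\eta f$, with equality for suitable $x$ and $y$.

(b) The Picard group of $G$ is finite, so there is a very ample divisor $\sum m_\eta D_\eta$. A nonzero section of it is a function $f\in k[G]$, and (a) gives $m_\eta\geq\deg_\eta f\geq0$.

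(c) By (a), the translates of $f_i$ are global sections of $L_i$. Divide (\ref{eq:chart}), with $f=f_i$, by the generator $\la_{i,\si}(t)$. The value of the quotient at $z_\si$ is $(f_i)_{\la_{i,\si}}(x,y)$, which is nonzero for suitable $x$ and $y$. So the common zero locus of the translates is closed, is $G\times G$-stable, and contains no $z_\si$. It is empty by (X3).
\end{proof}

\section{Vanishing of Certain Coherent Cohomology Groups}

\subsection{} We begin with a bound on the weights of cohomology groups. It comes from the Grothendieck--Cousin complex of Kempf \cite{Ke}, which was applied to line bundles on group compactifications by Tchoudjem \cite{Tc}. Tori act on functions, forms and cohomology by pull-back.

\begin{lemma}\label{L:cousin}
Let $\mathbb G_m$ act on a smooth projective variety $Y$ with finitely many fixed points, and let $\cE$ be an equivariant vector bundle. For each weight $\ga\in\mathbb Z$ of $\opH^i(Y,\cE)$ there are a fixed point $y$ whose cotangent space has exactly $i$ positive weights $\beta_1,\dots,\beta_i$, and a weight $\varepsilon$ of the fibre $\cE|_y$, such that
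\[
\ga\leq\varepsilon-(\beta_1+\dots+\beta_i).
\]
\end{lemma}

\begin{proof}
By \cite{BB1,BB2}, $Y$ has a filtration by closed stable subsets whose successive differences are affine spaces $C_y$, one for each fixed point $y$. The coordinates on $C_y$ have as weights the negative weights of the cotangent space at $y$. Hence $\ga$ is a weight of one of the local cohomology groups $\opH^i_{C_y}(\cE)$. Since $C_y$ is smooth and affine, this group is zero unless $C_y$ has codimension $i$. In that case it has an exhaustive filtration with quotients
\[
\opH^0\bigl(C_y,\ \cE\otimes\det\cN\otimes(S^m\cN^*)^*\bigr),\qquad m\geq0,
\]
where $\cN$ is the normal bundle of $C_y$. The weights of $\cN|_y$ are $-\beta_1,\dots,-\beta_i$. Filtering by the order of vanishing at $y$ shows that each weight of the displayed space is at most a weight of $(\cE\otimes\det\cN)|_y$.
\end{proof}

\subsection{Weight calculations} Let $b_1,\dots,b_s$ be nonnegative integers. Put $L=\bigotimes_iL_i^{b_i}$ and $\deg_\chi L=\sum_ib_i\deg_\chi f_i$. Let $T\times T$ act on $X$ by $(t_1,t_2)x=t_1xt_2$.

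\begin{proposition}\label{P:weights}
Let $0\leq i\leq c$ and $\chi\in\mathbb R\Phi^\vee$. If $(\ga_1,\ga_2)$ is a weight of $\opH^i(X,\Omega_X^{n-c}(\log D)\otimes L)$, then
\[
\langle\ga_1+\ga_2,\chi\rangle\leq2\bigl(\deg_\chi L-\tau_c(\chi)\bigr).
\]
\end{proposition}

\begin{proof}
The weights at $z_\si$ can be read off from (X2).
\begin{itemize}
\item The cotangent space has the weights $(-\al,0)$ and $(0,-\al)$ for $\al\in\Phi^+$, together with $\ell$ weights coming from $T_\si$.
\item The fibre of $\Omega^1_X(\log D)$ has the weights $(-\al,0)$ and $(0,-\al)$ for $\al\in\Phi^+$, together with the weight zero, repeated $\ell$ times.
\item The fibre of $L$ has the weight $(\la_\si,\la_\si)$, where $\la_\si=\sum_jb_j\la_{j,\si}$.
\end{itemize}
So each weight of the fibre of $\Omega^{n-c}_X(\log D)\otimes L$ at $z_\si$ has the form
\begin{equation}\label{eq:fibre}
\Bigl(\la_\si-\sum_{\al\in\Phi^+\setminus A_1}\al,\ \ \la_\si-\sum_{\al\in\Phi^+\setminus A_2}\al\Bigr),\qquad A_1,A_2\subseteq\Phi^+,\quad|A_1|+|A_2|\leq c.
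\end{equation}

Let $(\xi_1,\xi_2)$ be a cocharacter of $T\times T$ which has the same fixed points as $T\times T$, and apply Lemma \ref{L:cousin}. By (X3), the weights at the resulting fixed point are obtained by pairing the weights at some $z_\si$ with $(\zeta_1,\zeta_2)$, where $\zeta_e\in W\xi_e$ for $e=1,2$. Put
\[
B_e=\{\al\in\Phi^+:\langle\al,\zeta_e\rangle<0\}.
\]
Each $\al\in B_e$ gives the positive cotangent weight $|\langle\al,\zeta_e\rangle|$, so $|B_1|+|B_2|\leq i\leq c$. The positive weights coming from $T_\si$ can only improve the estimate. Thus, for suitable $A_1,A_2$ as in (\ref{eq:fibre}),
\[
\langle\ga_1,\xi_1\rangle+\langle\ga_2,\xi_2\rangle\leq\sum_{e=1,2}\Bigl(\langle\la_\si,\zeta_e\rangle-\sum_{\al\in\Phi^+\setminus A_e}\langle\al,\zeta_e\rangle-\sum_{\al\in B_e}|\langle\al,\zeta_e\rangle|\Bigr).
\]
In the $e$th term, a positive root outside $A_e\cup B_e$ contributes $-|\langle\al,\zeta_e\rangle|$. A root in exactly one of $A_e$ and $B_e$ contributes zero, and a root in both contributes a negative number. Also $\langle\la_\si,\zeta_e\rangle\leq\deg_{\xi_e}L$. As $|A_1\cup B_1|+|A_2\cup B_2|\leq2c$, we obtain
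\begin{equation}\label{eq:generic}
\langle\ga_1,\xi_1\rangle+\langle\ga_2,\xi_2\rangle\leq\deg_{\xi_1}L+\deg_{\xi_2}L-\min_{c_1+c_2\leq2c}\bigl(\tau_{c_1}(\xi_1)+\tau_{c_2}(\xi_2)\bigr).
\end{equation}

This holds for all cocharacters outside finitely many hyperplanes. Both sides are continuous and positively homogeneous, so (\ref{eq:generic}) holds for all real $(\xi_1,\xi_2)$. Take $\xi_1=\xi_2=\chi$. Since $\tau_c(\chi)$ is nonincreasing and convex in $c$, the minimum equals $2\tau_c(\chi)$.
\end{proof}

\subsection{} The degrees covered by Proposition \ref{P:weights} are exactly those left open by Proposition \ref{P:nakano}.

\begin{theorem}\label{T:vanishing}
Let $c\geq0$. If $\deg_\chi L<\tau_c(\chi)$ for some $\chi\in\mathbb R\Phi^\vee$, then
\[
\opH^i(X,\Omega^{n-c}_X(\log D)\otimes L)=0\quad\text{for all }i\geq0.
\]
\end{theorem}

\begin{proof}
For $i>c$ apply Proposition \ref{P:nakano}, whose hypotheses hold by (X1) and Lemma \ref{L:bundles}. Suppose that $i\leq c$ and that the group is nonzero. The sheaf is equivariant for two-sided translation by $G$, so the set of weights $(\ga_1,\ga_2)$ is stable under $W\times W$. As $G$ is semisimple, the sum of these weights is zero. But $\langle\ga_1+\ga_2,\chi\rangle<0$ for each of them by Proposition \ref{P:weights}, which is a contradiction.
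\end{proof}

\section{Slopes of Frobenius}

\subsection{}\label{SS:crystalline} For smooth proper varieties, the principle that the vanishing of Hodge cohomology forces Frobenius to be divisible goes back to Mazur \cite{Ma} (see also \cite{BE}). We require a version which allows a boundary and a singular divisor, and we derive it from two known facts.

Let $V\subseteq\mathbb P^M_{\Fq}$ be a closed subscheme which is a local complete intersection. Write $\Rcr(V)$ for its crystalline cohomology over the Witt vectors of $\Fq$. This is a derived $p$-complete complex. Let $\varphi$ be its Frobenius, put $F=\varphi^r$, and let $L\Omega^j_V$ be the $j$th derived exterior power of the cotangent complex. Functoriality and limits are understood in the derived $\infty$-category.

\begin{itemize}
\item[(C1)] There is a functorial decreasing filtration $\cN^{\geq j}$ of $\Rcr(V)=\cN^{\geq0}$, the Nygaard filtration. On $\cN^{\geq j}$ one has $\varphi=p^j\varphi_j$ for a functorial map $\varphi_j:\cN^{\geq j}\to\Rcr(V)$. The quotient $\cN^{\geq j}/\cN^{\geq j+1}$ has a functorial finite filtration whose quotients, as complexes of $\mathbb Z_p$-modules, are the $R\Gamma(V,L\Omega^i_V)[-i]$ for $0\leq i\leq j$.

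\item[(C2)] Let $V^{[m]}$ be the inverse image of $V$ under the $q^m$-power Frobenius of $\mathbb P^M$. Then $\Rrig(V)\cong R\varprojlim_m\bigl(\Rcr(V^{[m]})[1/p]\bigr)$, compatibly with $F$ and with inclusions of such subschemes.
\end{itemize}

Statement (C1) is proved in \cite[\S\S8.1--8.2]{BMS} for derived de Rham--Witt cohomology, which agrees with crystalline cohomology for local complete intersections (\cite[Thm.\ 3.27]{Bh}; see also \cite[Thm.\ 8.14]{BMS} and \cite[\S4.6]{BL}).

Statement (C2) is Berthelot's description of tubes by divided power envelopes (cf.\ \cite[\S1]{Be} and \cite[\S4]{BBE}). We recall the reason. Suppose that $V$ is defined by $p,z_1,\dots,z_a$ in an affine open $\operatorname{Spf}A$ of the formal projective space. Then $\Rcr(V^{[m]})$ is computed locally by the de Rham complex of the completed divided power envelope $\mathcal D_m$ of the $z_i^{q^m}$. The tube of $V$ is the increasing union of the affinoids with rings $\mathcal T_m[1/p]$, where $\mathcal T_m=A\langle z_i^{q^m}/p\rangle$. The natural maps $\mathcal T_{m+1}\to\mathcal D_m\to\mathcal T_m$ identify the two inverse systems.

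\subsection{} Let $Y$ be a smooth projective variety over $\Fq$, and let $E=E_1+\dots+E_u$ be a simple normal crossings divisor. Let $h$ be a global section of a line bundle $\cL$, with zero scheme $E_0$. For $I\subseteq\{0,1,\dots,u\}$ put $E_I=\bigcap_{a\in I}E_a$, so that $E_\emptyset=Y$.

\begin{proposition}\label{P:slopes}
Let $\nu\geq0$ be an integer. Assume that
\begin{itemize}
\item[(a)] $h$ does not vanish identically on any component of $E_I$, for $I\subseteq\{1,\dots,u\}$;
\item[(b)] $\opH^\bullet(Y,\Omega_Y^{\dim Y-j}(\log E)\otimes\cL^b)=0$ for all $j\geq0$ and $b\geq1$ with $j+b\leq\nu$.
\end{itemize}
Then all slopes of $Y^\circ=Y\setminus(E_0\cup E)$ are at least $\nu$.
\end{proposition}

\begin{proof}
Embed $Y$ in a projective space. By (a), every $E_I$ is a local complete intersection. For a contravariant functor $\mathcal C$ with values in complexes, write $\mathcal C(E_\bullet)$ for the total fibre of the cube $I\mapsto\mathcal C(E_I)$, $I\subseteq\{0,\dots,u\}$. Set $C_m=\Rcr(E^{[m]}_\bullet)$. The Mayer--Vietoris sequence for closed covers shows that $\Rrig(E_\bullet)$ computes $\opH^\bullet_c(Y^\circ)$. By (C2), so does $R\varprojlim_m(C_m[1/p])$.

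\medskip\noindent
{\bf Step 1:} $R\Gamma(E_\bullet,L\Omega^j)=0$ for $j<\nu$.

Let $I\subseteq\{1,\dots,u\}$, and put $Y'=E_I$ and $H=E_{I\cup\{0\}}$. Then $H$ is a Cartier divisor in the smooth scheme $Y'$, and there is an exact triangle
\[
\Omega^1_{Y'}|_H\longrightarrow L\Omega^1_H\longrightarrow\cL^{-1}|_H[1].
\]
It gives a filtration of $L\Omega^j_H$ with quotients $(\Omega^{j-b}_{Y'}\otimes\cL^{-b})|_H[b]$ for $0\leq b\leq j$, starting with $b=0$ (cf.\ \cite[I.4.3, V.4]{Il}). Hence the fibre of $\Omega^j_{Y'}\to L\Omega^j_H$ has a finite filtration, functorial in $I$, whose quotients are $\Omega^j_{Y'}\otimes\cL^{-1}$ and shifts of the complexes
\[
\Omega^{j-b}_{Y'}\otimes\bigl[\cL^{-b-1}\xrightarrow{\ h\ }\cL^{-b}\bigr],\qquad1\leq b\leq j.
\]
Taking the total fibre over $I$ replaces $\Omega^i_{Y'}$ by $\Omega^i_Y(\log E)(-E)$, in view of the exact sequence
\[
0\to\Omega^i_Y(\log E)(-E)\to\Omega^i_Y\to\bigoplus_{1\leq a}\Omega^i_{E_a}\to\bigoplus_{1\leq a<a'}\Omega^i_{E_a\cap E_{a'}}\to\cdots.
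\]
We are left with the sheaves $\Omega^i_Y(\log E)(-E)\otimes\cL^{-b}$, where $b\geq1$ and $i+b\leq j+1\leq\nu$. These have no cohomology, by (b) and Serre duality.

\medskip\noindent
{\bf Step 2:} $F$ is divisible by $q^\nu$ on $C_0$.

By Step 1 and (C1), the map $\cN^{\geq\nu}C_0\to C_0$ is an isomorphism. So $\varphi=p^\nu\varphi'$ for a $\mathbb Z_p$-linear endomorphism $\varphi'$ of $C_0$, and $F=q^\nu F'$ with $F'=(\varphi')^r$.

\medskip\noindent
{\bf Step 3:} Passage to the limit.

Let $K$ be a finite extension of $\mathbb Q_p$, and let $\theta\in K$ satisfy $\ord_q\theta<\nu$. For $m\geq1$, the endomorphism $1-(q^\nu/\theta)^m(F')^m$ of $C_0\otimes_{\mathbb Z_p}\cO_K$ is the identity modulo a uniformizer. By derived completeness it is invertible. Hence $F^m-\theta^m$ is invertible on $C_0\otimes_{\mathbb Z_p}K$.

The inclusions $E_I\to E_I^{[m]}$ and the Frobenius maps $E_I^{[m]}\to E_I$ induce maps $v:C_m\to C_0$ and $w:C_0\to C_m$, and both composites are $F^m$. Since $vw-\theta^m$ is invertible over $K$ and $\theta\neq0$, so is $wv-\theta^m$. Therefore its factor $F-\theta$ is invertible on $C_m\otimes_{\mathbb Z_p}K$ for every $m\geq1$, and hence on the derived limit. Thus $\theta$ is not an eigenvalue of $F$ on $\opH^\bullet_c(Y^\circ)$.
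\end{proof}

\section{Divisibility}

\subsection{Zeros of regular functions} We can now prove the analogue of (\ref{eq:AK}) in its general form.

\begin{theorem}\label{T:zeros}
Let $G$ be a connected reductive group over $\Fq$, let $\chi\in\mathbb R\Phi^\vee$, and write $a_j=a_j(\chi)$. Let $f_1,\dots,f_s\in\Fq[G]$, and let $d,d_1,\dots,d_s$ be nonnegative real numbers with $\deg_\chi f_i\leq d_i\leq d$. Let $\mu$ be the least nonnegative integer such that
\begin{equation}\label{eq:mu}
\sum_{i=1}^sd_i+\sum_{j=1}^{\mu}\max(d,a_j)\ \geq\ \sum_{\al\in\Phi^+}|\langle\al,\chi\rangle|.
\end{equation}
\begin{itemize}
\item[(a)] If $G$ is semisimple and $Z\subseteq G$ is the common zero locus of the $f_i$, then all slopes of $G\setminus Z$ are at least $\mu$.
\item[(b)] In all cases, $q^\mu$ divides $N(f_1,\dots,f_s)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Discarding a function which is zero does not decrease $\mu$, and there is nothing to prove if all are zero. So assume that every $f_i$ is nonzero. Construct $X$, $D$ and the $L_i$ as in Section 3. After a finite extension of $\Fq$, these and the components of $D$ are defined over $\Fq$.

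Put $\cV=\bigoplus_iL_i$. Let $\pi:Y\to X$ be the projective bundle with $\pi_*\cO(1)=\cV$, and let $E=\pi^{-1}(D)$. Regard $h=(f_1,\dots,f_s)$ as a section of $\cL=\cO(1)$. Then $Y^\circ\to G\setminus Z$ is a Zariski locally trivial $\mathbb A^{s-1}$-bundle, so the slopes of $Y^\circ$ are those of $G\setminus Z$ increased by $s-1$. It therefore suffices to check the hypotheses of Proposition \ref{P:slopes} with $\nu=\mu+s-1$. Hypothesis (a) follows from Lemma \ref{L:bundles}(c), because every component of an intersection of boundary divisors is $G\times G$-stable.

For hypothesis (b), let $j\geq0$ and $b\geq1$ satisfy $j+b\leq\mu+s-1$. The sheaf $\Omega_Y^{\dim Y-j}(\log E)\otimes\cL^b$ has a filtration with quotients
\[
\pi^*\Omega^{n-c}_X(\log D)\otimes\Omega^{m-1}_{Y/X}(b),\qquad c\geq0,\quad1\leq m\leq s,\quad c+s-m=j.
\]
By Bott's formula for projective space, which is valid in every characteristic, $\Omega^{m-1}_{Y/X}(b)$ has no higher direct images, and its direct image is the image of the Koszul map
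\[
\Lambda^m\cV\otimes S^{b-m}\cV\longrightarrow\Lambda^{m-1}\cV\otimes S^{b-m+1}\cV.
\]
In each multidegree this map is given by a constant matrix. Its image is thus a direct sum of line bundles $L=\bigotimes_iL_i^{b_i}$, where $\sum b_i=b$ and at least $m$ of the $b_i$ are positive. In particular it is zero unless $b\geq m$. For such an $L$ we have
\[
\deg_\chi L\leq\sum_id_i+(b-m)d\qquad\text{and}\qquad c+b-m=j+b-s\leq\mu-1.
\]
By the minimality of $\mu$,
\[
\deg_\chi L+(a_1+\dots+a_c)\leq\sum_id_i+\sum_{e=1}^{c+b-m}\max(d,a_e)<\tau_0(\chi).
\]
So $\deg_\chi L<\tau_c(\chi)$. Theorem \ref{T:vanishing} and the projection formula now give hypothesis (b).

(b) Suppose first that $G$ is semisimple. By (a) and the trace formula in rigid cohomology \cite{ELS}, $q^\mu$ divides $|(G\setminus Z)(\Fq)|$. We have $\mu\leq|\Phi^+|$ by (\ref{eq:mu}), and $q^{|\Phi^+|}$ divides $|G(\Fq)|$. The claim follows.

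In general, let $G'$ be the derived group. For $g\in G(\Fq)$, the function $x\mapsto f_i(gx)$ on $G'$ has $\deg_\chi$ at most $d_i$. So the number of zeros in each coset $gG'(\Fq)$ is divisible by $q^\mu$.
\end{proof}

\subsection{Exponential sums} Applying Theorem \ref{T:zeros} to the powers of $G$ gives a bound for $S(f)$.

\begin{theorem}\label{T:sums}
Let $G$ be a connected reductive group over $\Fq$, and let $f\in\Fq[G]$. For every $\chi\in\mathbb R\Phi^\vee$ with $\deg_\chi f\leq1$,
\[
\ord_qS(f)\ \geq\ \sum_{\al\in\Phi^+}\min\bigl(1,|\langle\al,\chi\rangle|\bigr).
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $\omega$. For $m\geq1$ and $z\in\Fq$, consider the function $f_{m,z}=f(g_1)+\dots+f(g_m)-z$ on $G^m$. It has degree at most $1$ with respect to $(\chi,\dots,\chi)$. Let $a_j$ and $\mu$ be the numbers of Theorem \ref{T:zeros} for this group and coweight, with $s=1$ and $d_1=d=1$. Since $\max(1,a)=1+a-\min(1,a)$, inequality (\ref{eq:mu}) gives
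\[
1+\mu\ \geq\ \sum_{j\leq\mu}\min(1,a_j)+\sum_{j>\mu}a_j\ \geq\ m\omega.
\]
Now $S(f)^m=\sum_z\psi(z)N(f_{m,z})$, so $m\ord_qS(f)\geq m\omega-1$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{}\label{SS:polytope} From now on $G$ is semisimple, and $\Delta$ is a $W$-stable polytope with vertices in $X(T)$ and nonempty interior. The origin is then an interior point, and $\kappa=\kappa(\Delta)$ is a positive rational number. If $\Delta$ is the convex hull of the weights of a representation, then a polynomial $f$ of degree at most $d$ in its matrix entries has $\Delta(f)\subseteq d\Delta$. So the following corollary contains (\ref{eq:main}).

\begin{corollary}\label{C:polytope}
Let $d_1,\dots,d_s$ be positive integers with maximum $d$. Let $f,f_1,\dots,f_s\in\Fq[G]$ satisfy $\Delta(f)\subseteq d\Delta$ and $\Delta(f_i)\subseteq d_i\Delta$.
\begin{itemize}
\item[(a)] If $\sum d_i<\kappa$, then $q$ divides $N(f_1,\dots,f_s)$.
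\item[(b)] If $\Phi\subseteq d\Delta$, then $\ord_qN(f_1,\dots,f_s)\geq\lceil(\kappa-\sum d_i)/d\rceil$.
\item[(c)] If $\Phi\subseteq d\Delta$, then $\ord_qS(f)\geq\kappa/d$.
\end{itemize}
\end{corollary}

\begin{proof}
The point $2\rho/\kappa$ lies on the boundary of $\Delta$. A supporting hyperplane there gives $\chi$ with $\langle2\rho,\chi\rangle=\kappa$ and $\langle\la,\chi\rangle\leq1$ for $\la\in\Delta$. Then $\deg_\chi f_i\leq d_i$, and the right-hand side of (\ref{eq:mu}) is at least $\kappa$. In case (a) this forces $\mu\geq1$. If $\Phi\subseteq d\Delta$, then $a_j\leq d$ for all $j$. So $\sum d_i+\mu d\geq\kappa$, which gives (b), and (c) is Theorem \ref{T:sums} for $\chi/d$.
\end{proof}

\section{Sharpness}

\subsection{} In this section $G$ is split, and we regard it as a group scheme over $\mathbb Z$. For a module $A$ of functions, $A^m$ denotes the span of the products of $m$ elements of $A$. The first lemma is a form of Ward's polarization argument \cite{Wa}.

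\begin{lemma}\label{L:polarization}
Let $A$ be an $\Fq$-space of $\Fq$-valued functions on a finite set $\Xi$, and let $m\geq1$. Suppose that $\sum_{x\in\Xi}h(x)^{(q-1)/(p-1)}\neq0$ for some $h\in A^m$. Then there is $f\in A$ with
\[
\ord_q\sum_{x\in\Xi}\psi(f(x))\leq\frac m{p-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\psi(z)=(1+\varpi)^{\Tr z}$, where $1+\varpi$ is a primitive $p$th root of unity and $\Tr$ is the trace to $\mathbb F_p$. Expanding $h\,h^p\cdots h^{p^{r-1}}$, we find $v_1,\dots,v_{rm}\in A$ and integers $l_j\geq0$ with $\sum_x\prod_jv_j(x)^{p^{l_j}}\neq0$. Each map $z\mapsto z^{p^l}$ on $\Fq$ is an $\Fq$-linear combination of maps $z\mapsto\Tr(cz)$. So, after replacing the $v_j$ by scalar multiples, $\sum_x\prod_j\Tr v_j(x)\neq0$.

Since $\psi(z)-1\equiv\varpi\Tr z\pmod{\varpi^2}$, the number $\sum_x\prod_j(\psi(v_j(x))-1)$ is a unit times $\varpi^{rm}$, and its valuation is $m/(p-1)$. It is also a signed sum of the numbers $\sum_x\psi(f(x))$, where $f$ runs over the subsums of $v_1+\dots+v_{rm}$. One of these has valuation at most $m/(p-1)$.
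\end{proof}

For dominant $\la\in X(T)$, let $\mathbb Q[G]_{\leq\la}$ be the span of the matrix entries of the irreducible representations with highest weight $\leq\la$. Let $\delta$ be the regular function on the simply connected cover of $G$ with $\delta(u^-tu)=\rho(t)$. It is a matrix entry of the Weyl module of highest weight $\rho$, and it is nonzero exactly on $B^-B$. Choose a representative $\dot w_0$ of $w_0$ over $\mathbb Z$, and set
\[
h_0(g)=\delta(g\dot w_0)\,\delta(\dot w_0g).
\]
This function is invariant under the centre, so it lies in $\mathbb Z[G]\cap\mathbb Q[G]_{\leq2\rho}$.

\begin{lemma}\label{L:cell}
The number of $g\in G(\Fq)$ with $h_0(g)\neq0$ is prime to $p$.
\end{lemma}

\begin{proof}
The map $g\mapsto(B_1,B_2)=(gBg^{-1},gB^-g^{-1})$ identifies $G(\Fq)/T(\Fq)$ with the set of pairs of opposite Borel subgroups defined over $\Fq$. One has $h_0(g)\neq0$ if and only if $B_1$ is opposite to $B$ and $B_2$ is opposite to $B^-$. The number of such pairs is the coefficient of $T_{w_0}$ in $T_{w_0}^3$ in the Iwahori--Hecke algebra. Modulo $q$, each standard generator acts on $T_{w_0}$ by $-1$. Hence $T_{w_0}^3\equiv T_{w_0}$, and the number in question is congruent to $(q-1)^\ell$ modulo $q$.
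\end{proof}

\subsection{} The remaining ingredient is Kannan's theorem on the projective normality of the wonderful compactification in characteristic zero (\cite{Kan}; see also \cite[Thm.\ A]{CM}). It states that, for dominant $\la$ and $\la'$,
\begin{equation}\label{eq:kannan}
\mathbb Q[G]_{\leq\la}\cdot\mathbb Q[G]_{\leq\la'}=\mathbb Q[G]_{\leq\la+\la'}.
\end{equation}

\begin{theorem}\label{T:sharp}
Let $G$ be split and semisimple, and let $\Delta$ and $\kappa$ be as in Section \ref{SS:polytope}. There are positive integers $e$ and $p_0$ with the following property. Let $q$ be any power of a prime $p\geq p_0$ with $p\equiv1\pmod e$, and let $d_1,\dots,d_s$ be positive integers whose maximum $d$ satisfies $\Phi\subseteq d\Delta$.
\begin{itemize}
\item[(a)] There are $f_i\in\Fq[G]$ with $\Delta(f_i)\subseteq d_i\Delta$ and $\ord_qN(f_1,\dots,f_s)=\max\{0,\lceil(\kappa-\sum d_i)/d\rceil\}$.
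\item[(b)] If $p\equiv1\pmod{de}$, there is $f\in\Fq[G]$ with $\Delta(f)\subseteq d\Delta$ and $\ord_qS(f)=\kappa/d$.
\end{itemize}
If $\Delta=\conv(W\la)$ with $\la$ in the root lattice, then {\rm(a)} holds for all $p\geq p_0$, with no congruence condition.
\end{theorem}

\begin{proof}
Let $R$ be the module of $f\in\mathbb Z[G]$ whose weights over $\mathbb Q$ lie in $\Delta$, and let $R_q\subseteq\Fq[G]$ be the span of its image. The expansion (\ref{eq:expansion}) is defined over $\mathbb Z$, so the elements of $R_q^m$ have their weights in $m\Delta$. Since $1\in R$, the spaces $R_q^m$ increase with $m$.

The point $2\rho/\kappa$ is a rational convex combination of vertices of $\Delta$. Hence there is $e\geq1$ such that $e\kappa$ is an integer and $2e\rho$ is a sum of $e\kappa$ vertices. Replacing each vertex by its dominant conjugate, we get $2e\rho\leq\la_1+\dots+\la_{e\kappa}$ with all $\la_j\in\Delta$ dominant. By (\ref{eq:kannan}), a nonzero integer multiple of $h_0^e$ lies in $R^{e\kappa}$. Therefore
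\begin{equation}\label{eq:power}
h_0^{p-1}\in R_q^{(p-1)\kappa}\qquad\text{for all large }p\equiv1\pmod e.
\end{equation}
In view of Corollary \ref{C:polytope}, it is enough to find functions whose valuation is at most the stated one.

(b) Apply Lemma \ref{L:polarization} with $\Xi=G(\Fq)$, $A=R_q^d$, $m=(p-1)\kappa/d$ and $h=h_0^{p-1}$. The sum $\sum_gh_0(g)^{q-1}$ is nonzero by Lemma \ref{L:cell}.

(a) Let $\mu$ be the stated value, and assume that $d_1=d$. Put $m_1=\mu+1$ and $m_i=1$ for $i>1$, so that $\sum m_id_i\geq\lceil\kappa\rceil$. Let $\Xi=G(\Fq)\times\Fq^s$, with coordinates $y_1,\dots,y_s$ on the second factor, and let $A=\sum_iy_iR_q^{d_i}$. By (\ref{eq:power}),
\[
h=\bigl(h_0\,y_1^{m_1}\cdots y_s^{m_s}\bigr)^{p-1}\in A^{(p-1)(\mu+s)}.
\]
By Lemma \ref{L:cell}, the sum of $h^{(q-1)/(p-1)}$ over $\Xi$ is nonzero. So Lemma \ref{L:polarization} provides $f_i\in R_q^{d_i}$ such that
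\[
\sum_{(g,y)\in\Xi}\psi\Bigl(\sum_iy_if_i(g)\Bigr)=q^sN(f_1,\dots,f_s)
\]
has valuation at most $\mu+s$, as required.

The proof of (a) used only that $h_0^{p-1}\in R_q^{(p-1)\lceil\kappa\rceil}$. If $\Delta=\conv(W\la)$ with $\la$ dominant and in the root lattice, then $2\rho\leq\lceil\kappa\rceil\la$. So $h_0\in R_q^{\lceil\kappa\rceil}$ for all large $p$ by (\ref{eq:kannan}), and the last assertion follows.
\end{proof}

\begin{remark}
The restriction $p\geq p_0$ enters only through (\ref{eq:kannan}), whose analogue can fail in positive characteristic (cf.\ the introduction of \cite{CM}). We do not know whether the bounds can be improved for particular small primes, or for non-split forms.
\end{remark}

\subsection{Examples} For some classical groups no restriction on $p$ is needed.

\begin{example}
Let $G$ be $SL_{\ell+1}$, $Sp_{2\ell}$ or the split $SO_{2\ell}$ $(\ell\geq2)$, with its natural representation. Then $\delta$ is the product of the leading principal minors of sizes $1,\dots,\ell$ in the first two cases, and of sizes $1,\dots,\ell-1$ in the third. So $h_0$ is a polynomial over $\mathbb Z$ of degree $\kappa$ in the matrix entries (see the table below). The proof of Theorem \ref{T:sharp}(a) applies with $R$ the module of polynomials of degree at most one. For these groups the first bound in (\ref{eq:main}), when nonnegative, is therefore attained over every finite field.
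\end{example}

\begin{example}
Theorem \ref{T:zeros} gives more than Corollary \ref{C:polytope}(a) also when $\Phi\not\subseteq d\Delta$. Let $G=SL_3$ and $\chi=(1,1,-2)$. The matrix entries have degree one, and $(a_1,a_2,a_3)=(3,3,0)$. It follows that the number of zeros in $SL_3(\Fq)$ of a polynomial of degree at most two is divisible by $q^2$.
\end{example}

\subsection{Comparison with the bounds in \cite{Ka} and \cite{AS}}\label{SS:comparison} Let $G$ be simple and let $\Delta=\conv(W\la)$, with $\la\neq0$ dominant. Write $2\rho=\sum r_i\al_i$ and $\la=\sum l_i\al_i$ in terms of the simple roots. A dominant point lies in $t\Delta$ exactly when its coordinates are at most the $tl_i$. Hence $\kappa(\Delta)=\max_ir_i/l_i$. Some values are listed below, together with the least positive integer $d$ for which $\Phi\subseteq d\Delta$.

\medskip
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
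$G$&representation&$\kappa(\Delta)$&least $d$\\
\hline
$SL_{\ell+1}$&natural&$\ell(\ell+1)$&$\ell+1$\\
$SO_{2\ell+1}$, $\ell\geq2$&natural&$\ell^2$&$2$\\
$Sp_{2\ell}$&natural&$\ell(\ell+1)$&$2$\\
$SO_{2\ell}$, $\ell\geq2$&natural&$\ell(\ell-1)$&$2$\\
$PGL_{\ell+1}$&adjoint&$\lfloor(\ell+1)^2/4\rfloor$&$1$\\
$G_2$&adjoint&$10/3$&$1$\\
$F_4$&adjoint&$11$&$1$\\
$E_6$&adjoint&$16$&$1$\\
$E_7$&adjoint&$27$&$1$\\
$E_8$&adjoint&$46$&$1$\\
\hline
\end{tabular}
\end{center}
\medskip

Suppose first that one adjoins the defining equations of $G$ to the system and applies (\ref{eq:AK}). For $d$ in the range of the table, this gives the first bound of (\ref{eq:main}) with $\kappa(\Delta)$ replaced by the number of matrix entries minus the sum of the degrees of those equations. For the hypersurface $SL_{\ell+1}$ this number is $\ell(\ell+1)$, so the two bounds agree. For $Sp_{2\ell}$ it is $4\ell^2-2\ell(2\ell-1)=2\ell$. For the orthogonal groups it is negative, and no divisibility results.

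Suppose next that $G$ is split, that $\Delta=-\Delta$, and that one applies \cite{AS} on each coset of $U(\Fq)$. If $\Delta(f)\subseteq d\Delta$, then a monomial $\prod x_\al^{m_\al}$ in the root coordinates can occur in $u\mapsto f(gu)$ only when $\sum m_\al\al\in2d\Delta$. For $\Phi\subseteq d\Delta$ this constraint yields $\ord_qS(f)\geq\kappa(\Delta)/(2d)$, which is half of the exponent given by Corollary \ref{C:polytope}(c) and attained in Theorem \ref{T:sharp}(b).

\end{document}
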